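\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\St}{{\rm St}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Osp}{\Omega^{\rm Spin}}
\newcommand{\Po}{{\mathfrak P}}
\newcommand{\Sn}{S^3_{(n)}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{smthm}{Smoothing Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The classification of all closed $3$-manifolds embedded in $6$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify embeddings of an arbitrary closed $3$-manifold $M$ in $S^6$ up to smooth and up to PL isotopy. The manifold may have any number of components, and these need not be orientable. The smooth classification was previously known for links of spheres and for orientable $M$ with at most two components. We determine the image of the Whitney invariant, and we identify each of its fibres with an abelian group given by explicit generators and relations.

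Two consequences are the following. If $M$ is connected and non-orientable, then the isotopy classes of smooth embeddings $M\to S^6$ are in bijection with $H_1(M;\Z_2)$, so adding a Haefliger knot never changes the class. For every $n\ge4$ there are non-isotopic $n$-component links of $3$-manifolds whose corresponding proper sublinks are all isotopic; this does not happen for links of $3$-spheres.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Statement of the main result.}~\\
Manifolds, embeddings and isotopies are smooth unless they are called PL. Let $M$ be a closed $3$-manifold with connected components $M_1,\ldots,M_n$. Let $E^6(M)$ be the set of isotopy classes of embeddings $M\to S^6$. Put
$$A_i:=\begin{cases}\Z&\text{if $M_i$ is orientable,}\\ \Z_2&\text{otherwise,}\end{cases}\qquad A:=A_1\oplus\ldots\oplus A_n.$$
Fix an oriented $3$-ball $B_i\subset M_i$ for each $i$; this orients the orientable components. Write $w:=w_1(M)$, and let $\Sn:=S^3_1\sqcup\ldots\sqcup S^3_n$. The product of cohomology classes with coefficients in $R$ and $R'$ has coefficients in $R\otimes R'$. For $v\in H^3(M_i;R)$ let $\langle v\rangle\in A_i\otimes R$ be the value of $v$ on the fundamental class of $M_i$.

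\smallskip\noindent{\it Definition of the group $G_M$.}
Put $\Gamma(\Z):=\Z$ and $\Gamma(\Z_2):=\Z_4$. Let $G_M$ be the group of arrays consisting of
\begin{itemize}
\item an integer $r_i$ for each orientable component $M_i$;
\item an element $\lambda_{ij}\in A_i\otimes\Gamma(A_j)$ for each ordered pair $i\ne j$, subject to $\lambda_{ij}\equiv\lambda_{ji}\pmod 2$;
\item an element $\mu_{ijk}\in A_i\otimes A_j\otimes A_k$ for each $3$-element set $\{i,j,k\}$.
\end{itemize}
So $\lambda_{ij}$ lies in $\Z$ if $M_i$ and $M_j$ are orientable, in $\Z_4$ if $M_i$ is orientable and $M_j$ is not, and in $\Z_2$ if $M_i$ is non-orientable. Write $G_0$ for $G_{\Sn}$. Let $\rho:G_0\to G_M$ be the epimorphism which reduces the coordinates and forgets $r_i$ for non-orientable $M_i$.

\smallskip
The main theorem involves three constructions, which are given later:
\begin{itemize}
\item the {\it Whitney invariant} $W:E^6(M)\to H^2(M;A)=\bigoplus_{i,j}H^2(M_i;A_j)$, whose $(i,j)$-component records how the $2$-cycles in a push-off of $M_i$ link $M_j$ (Section 2);
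\item a bijection $\chi:E^6(\Sn)\to G_0$, where $r_i$ is the Haefliger invariant of the $i$-th component, and $\lambda_{ij}$, $\mu_{ijk}$ are double and triple linking coefficients (Section 2);
\item the componentwise connected sum $f\#g:M\to S^6$ of embeddings $f:M\to S^6$ and $g:\Sn\to S^6$ (end of this section).
\end{itemize}

Call $L=(L_{ij})\in H^2(M;A)$, where $L_{ij}\in H^2(M_i;A_j)$, {\it admissible} if
$$\langle wL_{ij}\rangle=\langle wL_{ji}\rangle\in\Z_2\quad\text{for all } i,j.$$
Both sides vanish unless $M_i$ and $M_j$ are both non-orientable.

\smallskip\noindent{\it Definition of the subgroup $\St_L$.}
For indices $i,k$ and a class $a\in H^1(M_i;A_k)$ define an array $\sigma_{ik}(a)\in G_M$ as follows. The coordinates which are not listed are zero.
\begin{align*}
k=i:&\quad r_i=\langle L_{ii}a\rangle\ \text{ if $M_i$ is orientable},\qquad \lambda_{ji}=2\langle L_{ij}a\rangle\ \text{ for } j\ne i;\\
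k\ne i:&\quad \lambda_{ki}=2\langle L_{ii}a+w^2a\rangle,\quad \lambda_{ik}=2\langle L_{ik}a+a^3\rangle,\quad \mu_{ijk}=\langle L_{ij}a\rangle\ \text{ for } j\ne i,k.
\end{align*}
If a coordinate $\lambda$ lies in $\Z_4$, then the factor $2$ denotes the inclusion $\Z_2\to\Z_4$. Otherwise it is the usual multiplication by $2$, and the terms $w^2a$ and $a^3$ are omitted. Let $\St_L\subset G_M$ be the subgroup generated by all the arrays $\sigma_{ik}(a)$.

\begin{thm}\label{main}
Let $M$ be any closed $3$-manifold.
\begin{itemize}
\item[(I)] The image of $W:E^6(M)\to H^2(M;A)$ is the set of admissible classes.
\item[(II)] Embeddings $f,f':M\to S^6$ satisfy $W(f)=W(f')$ if and only if $f'$ is isotopic to $f\#g$ for some $g:\Sn\to S^6$.
\item[(III)] The embeddings $f\#g$ and $f\#g'$ are isotopic if and only if $\rho(\chi(g)-\chi(g'))\in\St_{W(f)}$.
\end{itemize}
Thus for each admissible $L$ the set $W^{-1}(L)$ is in bijection with $G_M/\St_L$.
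\end{thm}

Let $\overline G_M$ be the group obtained from $G_M$ by forgetting all the $r_i$, and let $\overline{\St}_L\subset\overline G_M$ be the image of $\St_L$.

\begin{thm}\label{pl}
Let $M$ be any closed $3$-manifold. The Whitney invariant descends to a map from the set of PL isotopy classes of PL embeddings $M\to S^6$ onto the set of admissible classes. The preimage of $L$ is in bijection with $\overline G_M/\overline{\St}_L$.
\end{thm}

Components with non-empty boundary can also be allowed, see Remark \ref{bdry} in Section 8.

\begin{cor}\label{nonor}
If $M$ is connected and non-orientable, then $W$ is a bijection from $E^6(M)$ to $H^2(M;\Z_2)\cong H_1(M;\Z_2)$. In particular, $f\#g$ is isotopic to $f$ for all embeddings $f:M\to S^6$ and $g:S^3\to S^6$.
\end{cor}

A link of $3$-spheres in $S^6$ is determined by its sublinks with at most three components, because each coordinate of $\chi$ involves at most three indices. For general $3$-manifolds there is no such bound.

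\begin{cor}\label{sub}
For each $n\ge4$ there are a closed orientable $3$-manifold $M$ with $n$ components and embeddings $f,f':M\to S^6$ such that $f$ and $f'$ are not even PL isotopic, but their restrictions to any $n-1$ components are smoothly isotopic.
\end{cor}

\subsection*{Discussion of the main result.}~\\
Embeddings of $3$-manifolds in $S^6$ lie just outside the metastable range. The following cases were classified earlier.
\begin{itemize}
\item Knots and links of spheres, by Haefliger \cite{Ha62, Ha66a, Ha66b}; see also \cite{MSk09}.
\item Connected manifolds in the PL category, by Vrabec \cite{Vr77}.
\item Connected orientable manifolds in the smooth category, by A. Skopenkov \cite{Sk08}.
\item Embeddings of $(S^2\times S^1)\sqcup S^3$ with standard components, by Avvakumov \cite{Av16}.
\item Orientable manifolds with two components, in both categories, by Avvakumov \cite{Av22}.
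\end{itemize}
The last result is the closest to ours, and the three-part form of Theorem \ref{main} is taken from it. Theorem \ref{main} removes both of its hypotheses. For manifolds which immerse in $\R^4$, Fresse, Turchin and Willwacher \cite{FTW} give a finite-to-one invariant of embeddings modulo immersions.

For orientable $M$ and $n=2$ the four families $\sigma_{ik}$ have the same form as the four families of generators in \cite[Theorem 1.11]{Av22}. For instance, let $M=(S^2\times S^1)\sqcup S^3$, $L_{11}=l$ and $L_{12}=k$. In the coordinates $(r_1,r_2,\lambda_{12},\lambda_{21})$ the group $\St_L$ is generated by $(l,0,0,2k)$ and $(0,0,2k,2l)$. For $l=0$ these are the two periods $2k$ found in \cite{Av16}.

The relations involving $\mu_{ijk}$, the admissibility condition, and the $\Z_4$-valued coordinates with their terms $w^2a$ and $a^3$ do not occur in the earlier cases. These two terms can be non-zero, as the components $\RP^2\times S^1$ and $\RP^3$ show.

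For a closed connected non-orientable manifold of odd dimension $m\ge5$, the isotopy classes of smooth embeddings in $\R^{2m}$ correspond to the elements of the first homology group with $\Z_2$ coefficients; see \cite{Ba75}. Corollary \ref{nonor} shows that this remains true for $m=3$, although smooth knots $S^3\to S^6$ exist.

We compare two embeddings by gluing their exteriors together and taking characteristic numbers. This idea comes from Kreck's modified surgery \cite{Kr99}, as applied in \cite{Sk08}; for connected orientable $M$ our invariant $\Delta$ is, up to sign, the Kreck invariant of that paper. Related uses of bordism appear in \cite{Fa94, Mo08}. Here the method is carried out over the space $K(A,2)$, which treats all components at once. The required bordism groups were studied by Wall \cite{Wa66} and Zhubr \cite{Zh75}; we derive them in Section 4 because we need explicit coordinates. The surgery step is proved directly. None of the five classifications listed above is used in the proof of Theorem \ref{main}.

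\subsection*{Embedded connected sum.}~\\
Move $f:M\to S^6$ and $g:\Sn\to S^6$ into disjoint balls. For each $i$ join $f(B_i)$ to $g(S^3_i)$ by a thin tube compatible with the orientations of $B_i$ and $S^3_i$. The result is an embedding $f\#g$ of the componentwise connected sum of $M$ and $\Sn$, which we identify with $M$. Our arguments apply to any choice of tubes, and in particular they show that the isotopy class of $f\#g$ does not depend on this choice.

\subsection*{Proof of Corollaries \ref{nonor} and \ref{sub}.}

\begin{proof}[Proof of Corollary \ref{nonor}]
Here $n=1$, every class is admissible, and $G_M=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
Let $M_1$ be the connected sum of $n-2$ copies of $S^2\times S^1$, and let $M_2,\ldots,M_n$ be spheres. Identify $H^1(M_1;\Z)$ with the group of integer vectors $a=(a_2,\ldots,a_n)$ with zero sum. By Poincar\'e duality there is a class $L$ with $L_{11}=0$ and $\langle L_{1j}a\rangle=a_j$ for $j\ge2$. Take $f$ with $W(f)=L$. Take $g$ such that $\mu_{123}=1$ and all other coordinates of $\chi(g)$ vanish. Put $f':=f\#g$.

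The homomorphism $\sum_{k>1}\lambda_{1k}+2\sum_{1<j<k}\mu_{1jk}$ vanishes on $\sigma_{11}(a)$. On $\sigma_{1k}(a)$, $k>1$, it equals $2\sum_ja_j=0$. On $\chi(g)$ it equals $2$. It does not involve the $r_i$, so $f$ and $f'$ are not PL isotopic by Theorem \ref{pl} and its proof.

Now delete the component $M_l$. This deletes the coordinates of $W$ and $\chi$ which involve $l$ (Remark \ref{nat}). If $l\le3$, then $\chi(g)$ becomes zero. If $l\ge4$, then $\chi(g)$ becomes $\sigma_{13}(a)$, where $a_2=1$, $a_l=-1$ and the other $a_j$ are zero. In both cases the restrictions of $f$ and $f'$ are isotopic by Theorem \ref{main}.
\end{proof}

\section{Plan of the proof of the main result.}

This section defines the invariants and deduces Theorem \ref{main} from Lemmas \ref{fr}--\ref{iso}. Lemma \ref{fr} is proved in Section 3, Lemma \ref{bord} in Section 4, Lemmas \ref{exist} and \ref{diff} in Section 5, Lemma \ref{sum} in Section 6, and Lemmas \ref{real} and \ref{iso} in Section 7. Theorem \ref{pl} is proved in Section 8.

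Homology has integer coefficients unless others are indicated. Let $e_i$ be the generator $1$ of $A_i\subset A$. We write $x_1,\ldots,x_n$ for the components of a class $x$ with coefficients in $A$, and we regard $x\in H^2(X;A)$ also as a homomorphism $H_2(X)\to A$.

\smallskip\noindent{\it Definition of $N$, $P$ and $u$.}
Let $\xi:=\det TM\oplus\R^2$, a vector bundle of rank $3$ over $M$. Let $N$ be its disk bundle and $P=\partial N$ its sphere bundle, with components $N_i$ and $P_i$. Let $s:M\to P$ be the section given by the last coordinate vector. We do not distinguish cohomology classes of $M$ from their pullbacks to $P$.

Every $3$-manifold satisfies $w_2=w_1^2$, so $w_1(N)=w_2(N)=0$. Fix an orientation and a spin structure on $N$. Identify the part of $N$ over $B_i$ with the oriented manifold $B_i\times D^3$. The oriented sphere $m_i:=*\times S^2\subset P_i$ is the $i$-th {\it meridian}. By the Thom isomorphism,
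\begin{equation}\label{thom}
H_q(N,P)=0\ \text{ for } q\le2,\qquad H_3(N,P)\cong A,
\end{equation}
where the disk bounded by $m_i$ corresponds to $e_i$. By the Gysin sequence there is a unique class $u\in H^2(P;A)$ with $u(m_i)=e_i$ and $s^*u=0$. Moreover, every class $x\in H^2(P;A)$ with $x(m_i)=e_i$ for all $i$ equals $u+s^*x$.

\smallskip\noindent{\it Definition of a framing.}
A {\it framing} of $f:M\to S^6$ is an embedding $F:N\to S^6$ which extends $f$ and preserves the orientation and the spin structure. A {\it twist} is an orthogonal automorphism $\gamma$ of $\xi$ which is the identity outside the interiors of the balls $B_i$. It defines elements $\gamma_i\in\pi_3(SO_3)\cong\Z$, and these can be arbitrary.

\begin{lem}\label{fr}
Every embedding $f:M\to S^6$ has a framing. If $F$ and $F'$ are framings of $f$, then $F'$ is ambient isotopic to $F\gamma$ for some twist $\gamma$.
\end{lem}

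\noindent{\it Definition of $W$.}
Let $C_F$ be the closure of $S^6\setminus F(N)$. We identify its boundary with $-P$ by means of $F$. It is simply connected, and \eqref{thom} gives $H_2(C_F)\cong H_3(S^6,C_F)\cong A$. So there is a unique class $x_F\in H^2(C_F;A)$ with $x_F(m_i)=e_i$ for all $i$. Put
$$W(f):=s^*(x_F|_P)\in H^2(M;A).$$
Restriction to the complement of the balls $B_i$ is injective on $H^2(M;A)$. So a twist does not change $W(f)$, and $W$ is an isotopy invariant by Lemma \ref{fr}. It is defined relative to the fixed spin structure on $N$.

\smallskip\noindent{\it Definition of the characteristic numbers $\chi$ and $c$.}
Let $K:=K(A,2)$. For $v\in H^2(X;\Z_2)$ let $\Po v\in H^4(X;\Z_4)$ be the Pontryagin square, and for $v\in H^2(X;\Z)$ put $\Po v:=v^2$. In both cases $\Po(v+v')=\Po v+\Po v'+2vv'$. Also, $\Po$ commutes with reduction of coefficients, and $\Po v\equiv v^2\pmod 2$ \cite{Wh50}.

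Let $X$ be a closed oriented $6$-manifold and $x\in H^2(X;A)$. Evaluating on $[X]$, put
$$r_i:=\frac{4x_i^3-p_1(X)x_i}{24}\ \ (\text{if }A_i=\Z),\qquad \lambda_{ij}:=x_i\Po x_j,\qquad \mu_{ijk}:=x_ix_jx_k,\qquad c_i:=x_i^3.$$
Write $\chi:=(r,\lambda,\mu)$ and $c:=(c_1,\ldots,c_n)\in A$.

\begin{lem}\label{bord}
\begin{itemize}
\item[(I)] The map $(\chi,c)$ is an isomorphism $\Osp_6(K)\to G_M\oplus A$.
\item[(II)] A closed spin $5$-manifold with a class $x$ represents zero in $\Osp_5(K)$ if and only if all the mod $2$ numbers $x_i\Sq^1x_j$ vanish.
\end{itemize}
\end{lem}

The numbers $\chi$ and $c$ are invariants of oriented bordism over $K$. Hence $\Osp_6(K)$ injects into the oriented bordism group of $K$. We denote the image by $\Omega$. From now on $[X,x]$ is an oriented bordism class, so we need not keep track of how spin structures are glued.

\smallskip\noindent{\it Definition of a filling.}
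Let $L\in H^2(M;A)$. An {\it $L$-filling} is a compact spin $6$-manifold $C$ with spin boundary $-P$, together with a class in $H^2(C;A)$ which restricts to $u+L$ on $P$. For example, $(C_F,x_F)$ is a $W(f)$-filling.

\begin{lem}\label{exist}
An $L$-filling exists if and only if $L$ is admissible.
\end{lem}

For $L$-fillings $C$ and $C'$ consider the closed manifold
$$X(C,C'):=C\cup(P\times I)\cup(-C').$$
It admits a spin structure. A class in $H^2(X(C,C');A)$ is {\it joint} if it restricts to the given classes on $C$ and $C'$. Joint classes exist by the Mayer--Vietoris sequence.

\begin{lem}\label{diff}
For each admissible $L$ there is a subgroup $T_L\subset\Omega$ with $\chi(T_L)=\St_L$ and with the following properties. For any $L$-fillings $C,C'$ the elements $[X(C,C'),x]$, where $x$ runs over the joint classes, form a single coset $d(C,C')\in\Omega/T_L$. Moreover, $d(C,C')+d(C',C'')=d(C,C'')$.
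\end{lem}

\noindent{\it Definition of $\chi(g)$.}
Let $\Phi$ be a framing of $g:\Sn\to S^6$. Let $X_\Phi$ be the result of surgery on $S^6$ along $\Phi$. Thus $X_\Phi=C_\Phi\cup(-C_0)$, where $C_0$ is the filling made of $n$ copies of $D^4\times S^2$. The class $x_\Phi$ extends uniquely to $X_\Phi$, and $[X_\Phi,x_\Phi]=d(C_\Phi,C_0)$. Put
$$\chi(g):=\chi(X_\Phi,x_\Phi)\in G_0.$$
By Lemma \ref{fr} and part (I) of the next lemma this is an isotopy invariant of $g$.

\begin{lem}\label{sum}
Let $F$ be a framing of $f:M\to S^6$.
\begin{itemize}
\item[(I)] For a twist $\gamma$, the coset $d(C_{F\gamma},C_F)$ contains an element with $\chi=0$ and $c_i=\pm\gamma_i$, the signs being independent of $\gamma$.
\item[(II)] For any $g:\Sn\to S^6$ we have $W(f\#g)=W(f)$. There is a framing $F'$ of $f\#g$ such that $d(C_{F'},C_F)$ contains an element with $\chi=\rho\chi(g)$.
\end{itemize}
\end{lem}

\begin{lem}\label{real}
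For each $L$-filling $C$ there is an embedding $f:M\to S^6$ with a framing $F$ such that $W(f)=L$ and $d(C_F,C)=0$.
\end{lem}

\begin{lem}\label{iso}
Let $F,F'$ be framings of embeddings $f,f'$ with $W(f)=W(f')$. If $d(C_F,C_{F'})=0$, then $f$ is isotopic to $f'$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} modulo Lemmas \ref{fr}--\ref{iso}]
Part (I) follows from Lemmas \ref{exist} and \ref{real}.

For embeddings $f,f'$ with Whitney invariant $L$ and framings $F,F'$ put
$$\Delta(f,f'):=\chi\big(d(C_F,C_{F'})\big)\in G_M/\St_L.$$
By Lemmas \ref{fr}, \ref{diff} and \ref{sum}(I), this depends only on the isotopy classes of $f$ and $f'$. Also $\Delta(f,f')+\Delta(f',f'')=\Delta(f,f'')$, so $\Delta(f,f)=0$.

Suppose that $\Delta(f,f')=0$. Then $d(C_F,C_{F'})$ contains an element with $\chi=0$. By Lemmas \ref{bord}(I) and \ref{sum}(I) there is a twist $\gamma$ with $d(C_{F\gamma},C_F)=-d(C_F,C_{F'})$. Then $d(C_{F\gamma},C_{F'})=0$, and $f$ is isotopic to $f'$ by Lemma \ref{iso}. Hence
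\begin{equation}\label{complete}
f\text{ is isotopic to }f'\quad\Longleftrightarrow\quad W(f)=W(f')\ \text{ and }\ \Delta(f,f')=0.
\end{equation}

For $M=\Sn$ we have $\Delta(g,g')=\chi(g)-\chi(g')$ and $\St_0=0$, so $\chi:E^6(\Sn)\to G_0$ is injective. By Lemma \ref{bord}(I) every element of $G_0$ equals $\chi(X,x)$ for some closed spin manifold $X$. Lemma \ref{real} applied to the filling $C_0\sqcup X$ gives $g$ with $\chi(g)=\chi(X,x)$. So $\chi$ is bijective.

Return to an arbitrary $M$. By Lemma \ref{sum}(II),
\begin{equation}\label{action}
W(f\#g)=W(f)\quad\text{and}\quad\Delta(f\#g,f)=\rho\chi(g)+\St_{W(f)}.
\end{equation}
Since $\rho\chi$ is surjective, \eqref{complete} and \eqref{action} imply (II) and (III). The bijection $W^{-1}(L)\to G_M/\St_L$ is $\Delta(\,\cdot\,,f)$ for any fixed $f$ with $W(f)=L$.
\end{proof}

\begin{rem}\label{nat}
The invariants $W$ and $\chi$ commute with deleting a component. For $W$ this follows from the uniqueness of $x_F$. For $\chi$, note in addition that $X_\Phi$ is obtained from the corresponding manifold of the sublink by surgery on a $3$-sphere, and the remaining classes $x_j$ extend over the trace of this surgery.
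\end{rem}

\section{Proof of Lemma \ref{fr} (that framings exist and are unique up to twists).}

The normal bundle of $f$ has $w_1=w$ and $w_2=w_2(M)+w^2=0$, as does $\xi$. Since $\pi_3(BO_3)=0$, a bundle of rank $3$ over a $3$-complex is determined by $w_1$ and $w_2$. So $f$ extends to an embedding $F:N\to S^6$. Composing with $-{\rm id}$ over some components, we make $F$ preserve orientation.

An orientation-preserving orthogonal automorphism $\gamma$ of $\xi$ is a section of the bundle of groups $SO(\xi)$. This bundle is doubly covered by the bundle ${\rm Spin}(\xi)$ of unit spheres in the even Clifford bundle $\R\oplus\Lambda^2\xi$. So $\gamma$ is the same as a line subbundle $\ell_\gamma\subset\R\oplus\Lambda^2\xi$. Over a loop in $M$, the automorphism $\gamma$ preserves the spin structure of $N$ if and only if it lifts to ${\rm Spin}(\xi)$. Hence $\gamma$ changes the spin structure by $w_1(\ell_\gamma)$.

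Every line bundle over $M$ embeds in $\R\oplus\Lambda^2\xi$, because a bundle of rank $4$ over $M$ has a nowhere zero section. So $F\gamma$ is a framing for a suitable $\gamma$.

Let $F,F'$ be framings of $f$. By uniqueness of tubular neighborhoods, $F'$ is ambient isotopic to $F\gamma$ for some section $\gamma$ of $SO(\xi)$. Then $w_1(\ell_\gamma)=0$, so $\gamma$ lifts to ${\rm Spin}(\xi)$. The fibre $S^3$ is $2$-connected, and the complement of the balls $B_i$ is homotopy equivalent to a $2$-complex. Hence $\gamma$ is homotopic to a twist. \qed

\section{Proof of Lemma \ref{bord} (on the spin bordism of $K$).}

We use Wall's classification \cite[Theorem 5]{Wa66}. Closed simply connected oriented spin $6$-manifolds with torsion-free homology are classified by $b_3$, the group $H^2$, the symmetric trilinear cup form on $H^2$, and the linear form $p_1$ on $H^2$. The only restrictions are that $b_3$ is even and that
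\begin{equation}\label{wall}
v^2v'\equiv vv'^2\pmod2,\qquad p_1v\equiv4v^3\pmod{24}\qquad\text{for all } v,v'\in H^2.
\end{equation}

Let $Z$ be a compact spin manifold and $x\in H^2(Z;A)$. Call $(Z,x)$ {\it reduced} if $Z$ is simply connected and $x:H_2(Z)\to A$ is an isomorphism. The following is the usual surgery below the middle dimension.

\begin{lem}\label{red}
Suppose that $\dim Z\ge6$ and that each $e_i$ is the value of $x$ on some sphere. Then $(Z,x)$ can be made reduced by surgeries in $\Int Z$, over whose trace the spin structure and $x$ extend.
\end{lem}

\begin{proof}
Make $Z$ connected, and kill $\pi_1(Z)$ by surgeries on circles framed compatibly with the spin structure. The kernel of the epimorphism $x:H_2(Z)\to A$ is then generated by finitely many disjoint embedded $2$-spheres. Their normal bundles are trivial because $Z$ is spin. Since $\dim Z\ge6$, surgery on them replaces $H_2(Z)$ by its quotient by this kernel.
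\end{proof}

\subsection*{The homology of $K$.}~\\
We have $K=K_1\times\ldots\times K_n$ with $K_i=K(A_i,2)$. In degrees $1,\ldots,6$ the homology groups of $K(\Z_2,2)$ are $0,\Z_2,0,\Z_4,\Z_2,\Z_2$ \cite{EM54}. In degrees $2,4,6$ they are generated by the images of $\CP^1,\CP^2,\CP^3$, since the powers of the fundamental class are non-zero on these images. By the K\"unneth formula, $H_5(K)$ is annihilated by $2$, and
$$H_6(K)=\bigoplus_iA_i\ \oplus\ \bigoplus_{i\ne j}A_i\otimes\Gamma(A_j)\ \oplus\bigoplus_{i<j<k}A_i\otimes A_j\otimes A_k.$$
The summands are generated by products of complex projective spaces, and the coordinates of the image of $[X]$ are $c_i$, $\lambda_{ij}$ and $\mu_{ijk}$.

In degrees at most $8$, the ring $H^*(K;\Z_2)$ agrees with the polynomial ring on the classes $x_i$ for all $i$, and on $y_j:=\Sq^1x_j$ and $z_j:=\Sq^2y_j$ for those $j$ with $A_j=\Z_2$. Note that $\Sq^1z_j=y_j^2$ and $\Sq^2z_j=0$.

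Call a mod $2$ cohomology class {\it null} if it vanishes on all integral homology classes. If $v$ is null, then $\Sq^1v=0$, because the dual of $\Sq^1$ takes values in the reductions of integral classes.

\subsection*{The spectral sequence.}~\\
Consider the Atiyah--Hirzebruch spectral sequence $E^2_{p,q}=H_p(K;\Osp_q)$. For $q=0,\ldots,7$ the groups $\Osp_q$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$. The differential $d_2$ on the row $q=1$ is dual to $\Sq^2$, and on the row $q=0$ it is reduction mod $2$ followed by the dual of $\Sq^2$ \cite{Te93}. So, with $H^p=H^p(K;\Z_2)$, the dual groups are
$$(E^3_{p,2})^*=\ker(\Sq^2|_{H^p}),\qquad (E^3_{p,1})^*=\{v\in H^p:\Sq^2v\text{ is null}\}/\Sq^2H^{p-2}.$$
We need four of these groups.
\begin{itemize}
\item[(a)] $E^3_{3,2}=0$, because $\Sq^2y_j=z_j$.
\item[(b)] $E^3_{4,1}=0$. For $i\ne j$, the value of $\Sq^2v$ on $\CP^2\times\CP^1\to K_i\times K_j$ is the coefficient of $x_ix_j$ in $v$. So if $\Sq^2v$ is null, then $v$ is a sum of classes $x_i^2=\Sq^2x_i$.
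\item[(c)] $(E^3_{4,2})^*$ is spanned by the classes $x_i^2$ with $A_i=\Z$. This follows from the argument in (b) and from $\Sq^2x_j^2=y_j^2$ for $A_j=\Z_2$.
\item[(d)] $E^3_{5,1}=0$. Modulo $\Sq^2H^3$ we may take $v=\sum\alpha_{ij}x_iy_j$. Then $\Sq^2v=\sum\alpha_{ij}(x_i^2y_j+x_iz_j)$. Suppose that this class is null. Since $\Sq^1z_j\ne0$, there is $\zeta_j\in H_5(K_j)$ on which $z_j$ is non-zero. For $i\ne j$, evaluating on $[\CP^1]\times\zeta_j\in H_7(K_i\times K_j)$ gives $\alpha_{ij}=0$. Now $0=\Sq^1\Sq^2v=\sum\alpha_{jj}(y_jz_j+x_jy_j^2)$, so $v=0$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{bord}(II)]
By (a), (b) and $H_1(K)=0$, the map $\Osp_5(K)\to H_5(K)$ is injective. Since $2H_5(K)=0$, the map $H_5(K)\to H_5(K;\Z_2)$ is injective as well. The group $H^5$ is spanned by the classes $x_iy_j$ and $z_j$. Finally, $z_j=\Sq^2y_j$ vanishes on closed spin $5$-manifolds by the Wu formula.
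\end{proof}

\begin{proof}[Proof of Lemma \ref{bord}(I)]
{\it The case $A=\Z$.} Add a null-bordant copy of $S^2\times S^4$ and apply Lemma \ref{red}. This represents any class by a simply connected manifold with $H_2=\Z$, and hence with torsion-free homology. By Wall's theorem, $r$ is an integer and all pairs $(r,c)\in\Z^2$ occur. If $r=c=0$, then the manifold is a connected sum of $S^2\times S^4$ and copies of $S^3\times S^3$, and it bounds over $\CP^\infty$.

{\it The case $A=\Z_2$.} By (c) and (d), the kernel of $c:\Osp_6(K)\to H_6(K)=\Z_2$ comes from $E^2_{2,4}$. So it is generated by the product of $S^2$ and a K3 surface. This product lifts to a class $\beta\in\Osp_6(\CP^\infty)$ with $(r,c)=(\pm2,0)$. Complex conjugation $\kappa$ of $\CP^\infty$ changes the signs of $r$ and $c$. So $\beta=\omega-\kappa_*\omega$, where $\omega$ has $(r,c)=(\pm1,0)$. The reduction map $\CP^\infty\to K(\Z_2,2)$ is homotopic to its composition with $\kappa$. Hence $\beta$ maps to zero, and $c$ is injective.

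{\it The general case.} The numbers $r_i$ are integers by the first case. On a closed spin $6$-manifold the Wu formulas give, mod $2$,
$$0=\Sq^2(x_ix_j)=x_i^2x_j+x_ix_j^2+\Sq^1(x_i\Sq^1x_j)=\lambda_{ji}+\lambda_{ij}.$$
So $\chi$ takes values in $G_M$.

Suppose that $\chi$ and $c$ vanish on $\omega\in\Osp_6(K)$. Then $\omega$ maps to zero in $H_6(K)$. By the first two cases it also maps to zero in each $\Osp_6(K_i)$. Let $\varepsilon_i$ be the endomorphism induced by $K\to K_i\subset K$, and put $\varepsilon:=1-\sum\varepsilon_i$. Then $\varepsilon\omega=\omega$. Below $E^\infty_{6,0}$, the only groups of total degree $6$ which can be non-zero are $E^\infty_{5,1}$, $E^\infty_{4,2}$ and $E^\infty_{2,4}$. The map $\varepsilon$ is zero on each of them, by (d), (c) and $H_2(K)=\bigoplus H_2(K_i)$, respectively. So $\varepsilon$ lowers the filtration of $\omega$ unless $\omega=0$. Hence $\omega=0$.

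To prove surjectivity, lift a given element of $G_M\oplus A$ to $G_0\oplus\Z^n$. The lift defines a symmetric trilinear form on $\Z^n$ and a linear form $p_1x_i:=4c_i-24r_i$. They satisfy \eqref{wall} on the basis vectors. The expression $v^2v'-vv'^2$ is bilinear mod $2$, and then $4v^3$ is linear mod $24$. So \eqref{wall} holds everywhere. Realize these forms by Wall's theorem and reduce the classes $x_i$ to $A_i$.
\end{proof}

\section{Proof of Lemmas \ref{exist} and \ref{diff} (the computation of the image and the relations).}

Denote by $\Sigma$ the suspension of spaces and of cohomology classes. The following formula goes back to J. H. C. Whitehead.

\begin{lem}\label{susp}
For any space $Y$ and $\alpha\in H^1(Y;\Z_2)$ we have $\Po(\Sigma\alpha)=2\Sigma(\alpha^3)$.
\end{lem}

\begin{proof}
It suffices to take the generator $\alpha$ for $Y=\RP^\infty$. Then $2\Sigma(\alpha^3)$ is the only non-zero element of $H^4(\Sigma Y;\Z_4)$, so we must show that $\Po(\Sigma\alpha)\ne0$. The homotopy fibre of $\Sigma\alpha:\Sigma Y\to K(\Z_2,2)$ is the join $Y*Y$, which is $2$-connected and has $H_3=\Z_2$. The Serre exact sequence
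$$H_4(\Sigma Y)\to H_4(K(\Z_2,2))=\Z_4\to H_3(Y*Y)=\Z_2$$
shows that the first map is non-zero. The Pontryagin square of the fundamental class takes the value $1$ on $\CP^2$, so it is injective on the middle group.
\end{proof}

Collapsing $s(M_i)\subset P_i$ to a point gives the suspension of the Thom space of $\det TM_i$. The class $u_i$ is the pullback of $\Sigma\theta$, where $\theta$ is the Thom class, and $\theta^2=w\theta$ mod $2$. Therefore
\begin{equation}\label{ucalc}
u_i^2=0,\qquad \Sq^1u_i=wu_i,\qquad\text{and}\qquad \Po u_i=2w^2u_i\ \text{ if }A_i=\Z_2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{exist}]
A filling exists if and only if $(P,u+L)$ is zero in $\Osp_5(K)$. On $P_k$ the components of $x=u+L$ are $x_i=\delta_{ik}u_k+L_{ki}$. By \eqref{ucalc} and the Wu formula $\Sq^1L_{kj}=wL_{kj}$, the value of $x_i\Sq^1x_j$ on $[P_k]$ is
$$\delta_{ik}\langle wL_{kj}\rangle+\delta_{jk}\langle wL_{ki}\rangle.$$
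The sum over $k$ is $\langle wL_{ij}\rangle+\langle wL_{ji}\rangle$. Now apply Lemma \ref{bord}(II).
\end{proof}

We use the standard {\it cut-and-paste rule}. Let a closed oriented singular manifold in $K$ contain a piece $Z'$ of codimension $0$. Let $Z$ be another singular manifold with the same boundary and the same boundary map. Then replacing $Z'$ by $Z$ adds $[Z\cup(-Z')]$ to the bordism class.

\begin{proof}[Proof of Lemma \ref{diff}]
Let $t$ generate $H^1(S^1;\Z)$. For $a\in H^1(M;A)=H^1(P;A)$ put
$$\tau(a):=[P\times S^1,\ u+L+at]\in\Omega.$$
Fix a map $\phi:P\to K$ representing $u+L$. Each $a$ defines a homotopy $P\times I\to K$ from $\phi$ to itself, and concatenation of homotopies corresponds to addition. By the cut-and-paste rule, inserting this homotopy into a collar of $P$ adds $\tau(a)$ to a bordism class. Applying this to $P\times S^1$ shows that $\tau$ is a homomorphism. Let $T_L$ be its image.

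Represent the classes of the fillings by maps to $K$ extending $\phi$. Together with the constant homotopy they give a joint class on $X(C,C')$. By the Mayer--Vietoris sequence the other joint classes differ from it by the coboundaries of classes $a\in H^1(P;A)$. They are obtained by inserting the corresponding homotopies. So their bordism classes form one coset of $T_L$. Additivity of $d$ is again the cut-and-paste rule.

It remains to prove that $\chi(T_L)=\St_L$. Since $\tau$ is a homomorphism, it suffices to show that $\chi\tau(a)=\pm\sigma_{ik}(a)$ for $a\in H^1(M_i;A_k)$. For $l\ne i$ the component $P_l\times S^1$ bounds $P_l\times D^2$ over $K$. On $P_i\times S^1$ we have
$$x_q=\delta_{qi}u_i+L_{iq}+\delta_{qk}at.$$
Consider a monomial of degree $6$ in $u_i$, $t$ and classes of $M_i$. It vanishes unless it contains each of $u_i$ and $t$ exactly once. The value of $u_ivt$ is $\pm\langle v\rangle$, with a sign independent of $v$; we suppress this sign.

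{\it The coordinates $r$.} The stable tangent bundle of $P_i\times S^1$ is pulled back from $M_i$, so $p_1=0$. Hence $r_q=x_q^3/6$. This is $\langle L_{ii}a\rangle$ if $q=i=k$, and zero otherwise.

{\it The coordinates $\mu$.} A product of three different classes $x_q$ can be non-zero only if one factor supplies $u_i$ and another supplies $at$. So for $k\ne i$ we get $\mu_{ijk}=\langle L_{ij}a\rangle$, and all other coordinates $\mu$ vanish.

{\it The coordinates $\lambda$.} We have $\Po L_{iq}=0$ for dimensional reasons. The class $at$ is pulled back from a suspension. So $\Po(at)=0$ if $A_k=\Z$, and $\Po(at)=2a^3t$ if $A_k=\Z_2$ by Lemma \ref{susp}. Together with \eqref{ucalc} this gives
$$\Po x_q=2\delta_{qi}\,u_i(L_{ii}+w^2)+2\delta_{qk}\,(L_{ik}a+a^3)t+2\delta_{qi}\delta_{qk}\,u_iat,$$
where $w^2$ and $a^3$ are present only if $A_q=\Z_2$. Multiply this by $x_j$ with $j\ne q$.

If $k=i$, then $q=i$ is the only case to consider, and $x_j=L_{ij}$. Only the last summand contributes, and $\lambda_{ji}=2\langle L_{ij}a\rangle$.

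If $k\ne i$, then the last summand is absent. The first contributes only for $(j,q)=(k,i)$ and gives $\lambda_{ki}=2\langle L_{ii}a+w^2a\rangle$. The second contributes only for $(j,q)=(i,k)$ and gives $\lambda_{ik}=2\langle L_{ik}a+a^3\rangle$.

These are the coordinates of $\sigma_{ik}(a)$.
\end{proof}

\section{Proof of Lemma \ref{sum} (on twists and connected sums).}

\begin{proof}[Proof of (I)]
The double $X(C_F,C_F)$ with the doubled class bounds $C_F\times I$. To obtain $X(C_{F\gamma},C_F)$ from it, cut out the pieces $B_i\times I\times S^2\cong D^4\times S^2$ and glue them back by maps $S^3\to SO_3$ of classes $\pm\gamma_i$. The cohomology class extends over the reglued pieces and gives a joint class. By the cut-and-paste rule, the resulting bordism class is $\sum_i[Q_i,v_ie_i]$. Here $Q_i$ is the sphere bundle of the rank $3$ bundle $\eta_i$ over $S^4$ with clutching class $\pm\gamma_i$, and $v_i\in H^2(Q_i;\Z)$ takes the value $1$ on the fibre.

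The vertical tangent bundle of $Q_i$ has Euler class $2v_i$. So $p_1(Q_i)=4v_i^2$, and this is the pullback of $p_1(\eta_i)$, whose value on $S^4$ is $\pm4\gamma_i$. Therefore $v_i^3=\pm\gamma_i$ and $4v_i^3-p_1(Q_i)v_i=0$. The numbers $\lambda$ and $\mu$ vanish because each class $v_ie_i$ has only one non-zero component.
\end{proof}

\begin{proof}[Proof of (II)]
Let $\Phi$ be a framing of $g$. We may assume that the images of $F$ and $\Phi$ lie in disjoint balls. The trace of attaching the tubes is a proper embedding in $S^6\times I$ of the manifold
$$Y:=(M\times I)\setminus\bigsqcup_i\Int D^4_i,\qquad\text{where } D^4_i\subset\Int(B_i\times I).$$
It restricts to $f\sqcup g$ on $(M\times0)\sqcup\bigsqcup\partial D^4_i$, at level $0$, and to $f\#g$ on $M\times1$, at level $1$.

The manifold $Y$ is obtained from a collar of its lower boundary by attaching $1$-handles compatible with the orientations. So $F\sqcup\Phi$ extends to an identification of the normal bundle of $Y$ with the pullback of $\xi$. Let $F'$ be its restriction to level $1$. Since $H^1(Y;\Z_2)\cong H^1(M\times0;\Z_2)$, this identification preserves the spin structure. So $F'$ is a framing of $f\#g$.

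Let $U$ be the exterior of $Y$ in $S^6\times I$. As for $C_F$, the meridians give $H_2(U)\cong A$, and there is a unique $x\in H^2(U;A)$ with $x(m_i)=e_i$. The boundary $\partial U$ consists of three parts:
$$C_{F'},\qquad (P\times I)\setminus\bigsqcup_i(\Int D^4_i\times S^2),\qquad -(C_F\#C_\Phi).$$
By uniqueness, $x$ restricts to $x_{F'}$, to $x_F$, and to the reduction of $x_\Phi$ on the respective pieces. The class $s^*x\in H^2(Y;A)\cong H^2(M;A)$ restricts to $W(f)$ on $M\times0$ and to $W(f\#g)$ on $M\times1$. So these two invariants are equal.

We have $[\partial U,x]=0$. Undo the interior connected sum $C_F\#C_\Phi$ by a surgery; this does not change the bordism class. Then replace $-C_\Phi$ by the $n$ copies of $D^4\times S^2$. The result is $X(C_{F'},C_F)$ with a joint class. By the cut-and-paste rule its bordism class is that of $X_\Phi$ with the reduction of $x_\Phi$. The value of $\chi$ on this class is $\rho\chi(g)$.
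\end{proof}

\section{Proof of Lemmas \ref{real} and \ref{iso} (that bordism determines the embedding).}

Both proofs rest on the following observation. It allows us to perform surgery on the ambient manifold away from $M$.

\begin{lem}\label{miss}
Let $V=Z\cup_PN$ with $\dim Z=6$, or let $V=Z\cup_{P\times I}(N\times I)$ with $\dim Z=7$. Suppose that $(Z,x)$ is reduced and $x(m_i)=e_i$ for all $i$. Then $V$ is $2$-connected and $\pi_3(Z)\to\pi_3(V)$ is surjective.
\end{lem}

\begin{proof}
The manifold $V$ is simply connected by general position. By excision and \eqref{thom}, $H_2(V,Z)=0$ and $H_3(V,Z)\cong A$. The composition
$$A\cong H_3(V,Z)\xrightarrow{\ \partial\ }H_2(Z)\xrightarrow{\ x\ }A$$
is the identity, so $\partial$ is an isomorphism. Hence $H_2(V)=0$, and $H_3(Z)\to H_3(V)=\pi_3(V)$ is surjective. The Hurewicz map $\pi_3(Z)\to H_3(Z)$ is surjective because $Z$ is simply connected.
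\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
Suppose that a filling $C'$ is obtained from $C$ by interior surgeries, over whose trace the spin structure and the cohomology class extend. Then this trace shows that $d(C',C)=0$. So by Lemma \ref{red} we may assume that $C$ is reduced.

By Lemma \ref{miss}, the closed $6$-manifold $V:=C\cup N$ is $2$-connected. Take a symplectic basis $\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h$ of $H_3(V)$. By the same lemma the classes $\alpha_l$ are represented by maps $S^3\to\Int C$. Their intersection numbers are zero and $C$ is simply connected. By the Whitney trick in $C$ we may take these maps to be disjoint embeddings. Their normal bundles are trivial because $\pi_2(SO_3)=0$.

Surgery on these spheres turns $V$ into a homotopy $6$-sphere, which is diffeomorphic to $S^6$ \cite{KM63}. It turns $C$ into a filling $C'$ with $d(C',C)=0$, since spin structures and classes of degree $2$ extend over $4$-handles. Choose an orientation-preserving diffeomorphism $C'\cup N\to S^6$, and let $F$ and $f$ be its restrictions to $N$ and $M$. The spin structure of $N$ extends over $C'\cup N$, so $F$ is a framing. The class of the filling $C'=C_F$ takes the value $e_i$ on $m_i$, so it equals $x_F$. Hence $W(f)=L$.
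\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
By Lemmas \ref{diff} and \ref{bord}(I), the manifold $X(C_F,C_{F'})$ with some joint class bounds a compact spin $7$-manifold $(Z,x)$. By Lemma \ref{red} we may assume that $(Z,x)$ is reduced. Put
$$V:=Z\cup_{P\times I}(N\times I).$$
The framings identify $\partial V$ with $S^6\sqcup(-S^6)$. The proper submanifold $M\times I\subset V$ restricts to $f$ and $f'$ on the two ends. Let $\widehat V$ be obtained from $V$ by attaching two standard $7$-disks along these identifications. By Lemma \ref{miss}, $\widehat V$ is $2$-connected and $\pi_3(Z)\to\pi_3(\widehat V)$ is surjective.

{\it Step 1: surgery on a framed link of $3$-spheres turns $\widehat V$ into $S^7$.}
Since $\Osp_7=0$, the manifold $\widehat V$ bounds a compact spin $8$-manifold $R$. Since $B{\rm Spin}$ is $3$-connected, we can make $R$ $3$-connected by surgery. The groups $H_q(R,\widehat V)\cong H^{8-q}(R)$ vanish for $q\ne4,8$, and the group for $q=4$ is free. So $R$ with an open $8$-disk removed is a simply connected cobordism from $\widehat V$ to $S^7$, whose homology relative to $\widehat V$ is free and concentrated in degree $4$. By Smale's theorem on minimal handle decompositions \cite{Sm62}, it is built from $4$-handles only. Their attaching maps form the required link.

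{\it Step 2: these surgeries can be performed in $\Int Z$.}
The first sphere of the link is homotopic to a map into $\Int Z$, which by general position is an embedding. Homotopic embeddings of $S^3$ in a $2$-connected $7$-manifold are isotopic \cite{Ha61}. So we may move the whole link by an ambient isotopy of $\widehat V$ until its first sphere lies in $\Int Z$. This does not change the diffeomorphism type of the result of the surgery.

Perform the surgery on the first sphere. Its trace is obtained from either end by attaching a $4$-handle. So the class $x$ and the spin structure extend, and the new $Z$ is again reduced. Thus Lemma \ref{miss} applies to the new $V$, and the new $\widehat V$ needs one surgery fewer. By induction we arrive at $\widehat V\cong S^7$, without changing $N\times I$ or the two $7$-disks.

{\it Step 3: the isotopy.}
By the disk theorem, applied to the two $7$-disks in $S^7$, there is a diffeomorphism $V\to S^6\times I$ which is the identity on both boundary spheres. It takes $M\times I$ to a concordance between $f$ and $f'$. By Hudson's theorem \cite{Hu70}, concordant embeddings of codimension at least $3$ are isotopic.
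\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{pl} (the PL classification).}

As usual, we identify PL and piecewise smooth isotopy classes. We use the following case of Haefliger's smoothing theory \cite{Ha67}; see also \cite{RS68, BH70}.

\begin{smthm}
Every PL embedding of a closed $3$-manifold in $S^6$ is PL isotopic to a smooth one. If two smooth embeddings are PL isotopic, then they are joined by a concordance which is smooth outside finitely many interior points, and which near each of these points is a cone over a smooth knot $S^3\to S^6$.
\end{smthm}

In that theory one smooths over one simplex at a time. The obstruction on a $(q+1)$-simplex is a smooth knot $S^q\to S^{q+3}$, and such knots are trivial for $q\le2$. This is a local argument, so orientability plays no role. The deduction below is the one used in \cite{Sk08, Av22}.

\begin{proof}[Proof of Theorem \ref{pl}]
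Call $g:\Sn\to S^6$ {\it split} if its components lie in disjoint balls. We claim that smooth embeddings $f$ and $f'$ are PL isotopic if and only if $f'$ is smoothly isotopic to $f\#g$ for some split $g$.

The ``if'' part holds because every knot $S^3\to S^6$ is PL trivial \cite{Ze63}. For the converse, take the concordance given by the Smoothing Theorem. Join its singular points to the balls $B_i\times0$ by disjoint arcs in $M\times I$. Remove from $S^6\times I$ thin regular neighborhoods of these arcs. What remains is a copy of $S^6\times I$ containing a smooth concordance between $f\#g$ and $f'$, where the components of the split link $g$ are sums of the knots at the singular points. The claim follows from \cite{Hu70}.

If $g$ is split, then $X_\Phi$ is the connected sum of the manifolds corresponding to the components of $g$. So $\lambda=\mu=0$ for $g$, and by the case $n=1$ the numbers $r_i$ can be arbitrary. By \eqref{complete} and \eqref{action}, two smooth embeddings $f,f'$ are therefore PL isotopic if and only if $W(f)=W(f')=L$ and $\Delta(f',f)$ maps to zero in $\overline G_M/\overline{\St}_L$. Since every PL isotopy class contains a smooth embedding, the theorem follows from Theorem \ref{main}.
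\end{proof}

\begin{rem}\label{bdry}
Theorem \ref{main} gives the smooth classification for all compact $3$-manifolds. Let $M$ be closed, and let $M'$ be a compact $3$-manifold with no closed components. Then
$$E^6(M\sqcup M')\to E^6(M)\times H^2(M';A),\qquad f\sqcup h\mapsto([f],h^*x_F),$$
is a bijection; here $x_F$ is extended to $S^6\setminus f(M)$. Indeed, $M'$ can be shrunk into any neighborhood of a spine of dimension at most $2$, and the Stiefel manifold of $3$-frames in $\R^6$ is $2$-connected. So by Smale--Hirsch theory and general position, isotopy classes of embeddings $M'\to S^6\setminus f(M)$ are the same as homotopy classes of maps. The target is simply connected with $\pi_2=A$, so these homotopy classes are classified by $h^*x_F$. This class is also preserved by isotopies which move $f$, by the uniqueness of $x_F$.
\end{rem}

\end{document}
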